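\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{center}
\textbf{\Large Rigidity and Nonlinear Instability of \\
$AdS_2$ Branes in $AdS_3$ Spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
We study the Dirac-Born-Infeld equation for a D-string in $AdS_3$ whose
ends are held on the two boundary lines of an $AdS_2$ brane. Among the
worldsheets of winding number zero, which include all continuous
deformations of the brane, the $AdS_2$ branes are shown to be the only
ones that stay regular for all future time. This holds for any energy
and any number of bound fundamental strings. Every excitation in this
sector, however small, therefore forms a cusp in finite global time.
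The proof uses the Floquet theory of a conserved monodromy matrix.
\end{abstract}
\vspace{1cm}
\newpage

\section{Introduction}

The physical D-strings of the $SL(2,R)$ WZW model lie on the twined
conjugacy classes and have $AdS_2$ worldvolumes \cite{BP}. Their small
fluctuations and their open strings have been analysed in
\cite{PR,LOPT}. In Ref.~\cite{R} the surfaces
\begin{equation}
\tr(\omega_0 g)=\pm 2C,\qquad C=\frac{qT_F}{T_D},\qquad \det\omega_0=-1
\label{brane}\end{equation}
were shown to solve the Dirac-Born-Infeld (DBI) equation for a D-string
bound to $q$ fundamental strings. They are generally nonstatic in the
Poincar\'e coordinates, but they are all related by isometries. Thus
they do not tell us what happens to a brane that is actually excited.

The nonlinear motion of strings in $AdS_3$ reduces to a generalized
sinh-Gordon equation \cite{P,DS}. Exact waves moving in one direction
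are known \cite{M}, and there are local constructions of timelike
surfaces of constant mean curvature \cite{L,BG}. The long-time behaviour
of strings attached to the boundary has been explored mainly by
computer. For a string hanging in the Poincar\'e patch, Ishii and Murata
\cite{IM} found cusps above a critical amplitude. They attributed the
threshold to the nonresonant spectrum of that string, in contrast with
the instability of $AdS$ itself \cite{BR}. Vegh \cite{V} related the
threshold to the appearance of a sinh-Gordon region, that is, to a
change of sign of the function $U$ defined below. He also studied
strings with driven ends in global $AdS_3$ \cite{V2}. In flat spacetime
there are singularity theorems for closed and for self-intersecting
strings \cite{NT,Pax}. We know of no earlier result that decides the
nonlinear stability of (\ref{brane}), even for $q=0$.

In this paper we fix the boundary curves of (\ref{brane}) and allow the
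D-string to move arbitrarily in $AdS_3$. We will prove that a worldsheet
on which $U$ changes sign cannot stay regular for all future time. In
the topological sector of the brane this leaves only the solutions
(\ref{brane}), so the critical amplitude for cusp formation is zero.
The sign criterion is an analogue of McKean's breakdown theorem for the
periodic Camassa-Holm equation \cite{Mc,Pre}, although we do not use
that theorem. We borrow the double-row monodromy from \cite{S}, the idea
of deriving weak a priori bounds from a diagonal Green function from
\cite{KV}, and the averaged Floquet exponent from \cite{JM}.

\section{D-strings with fixed ends}

We set the radius of $AdS_3$ to one, fix $\omega_0$, and replace
$g\in SL(2,R)$ by $Z=\omega_0gJ^{-1}$ with
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
Then $\det Z=-1$ and $ds^2=\det(dZ)$. Cylindrical coordinates on the
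universal cover are defined by
\begin{equation}
2\cosh\rho\,e^{it}=Z_{11}-Z_{22}+i(Z_{12}+Z_{21}),\qquad
2\sinh\rho\,e^{i\phi}=\tr Z+i\tr(ZJ).
\label{cyl}\end{equation}
The branes (\ref{brane}) read $\sinh\rho\sin\phi=\pm C$, and they end on
the boundary lines $\phi=0$ and $\phi=\pi$.

Eliminating the electric field from the DBI Lagrangian by the Gauss law
gives $-T_D\sqrt{1+C^2}\sqrt{-\det\hat g}+T_DC\hat B$. Since $dB$ is
twice the volume form, the equation of motion says that the worldsheet
has constant mean curvature $C/\sqrt{1+C^2}$.

We call a solution \emph{regular} if it is a smooth timelike immersion
of a strip into the conformal compactification of $AdS_3$, meeting the
boundary only along its two edges and transversally. The left edge must
lie on $\phi=0$ and the right edge on $\phi=\pi$. We call it
\emph{future regular} if the strip is $[0,1]\times[t_0,\infty)$, with
$t$ as the second coordinate. Until section 5 the worldsheet is assumed
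to be future regular.

Let us put
\begin{equation}
a_0=C+\sqrt{1+C^2},\qquad b_0=-1/a_0,\qquad \kappa=a_0-b_0 ,
\end{equation}
so that $a_0+b_0=2C$. We use local future-directed null coordinates,
with $u$ increasing along the right-moving rays, and write the induced
metric as $-\kappa^2du\,dv/r^2$. The function $r$ is smooth and positive
inside the strip, and has simple zeros on the edges. If $n$ is the unit
normal, the structure equations are
\begin{equation}
Z_{uv}=-\frac{\kappa}{2r^2}(\kappa Z-2Cn),\quad
Z_{uu}=-\frac{2r_u}{r}Z_u-\kappa Un,\quad
Z_{vv}=-\frac{2r_v}{r}Z_v-\kappa Vn .
\label{gw}\end{equation}
The Codazzi equations give $U=U(u)$ and $V=V(v)$, and the Gauss equation
is
\begin{equation}
rr_{uv}-r_ur_v=1+UVr^4 .
\label{gauss}\end{equation}
For any complex $a,b$ with $ab=-1$, this is the compatibility condition
of the linear system
\begin{equation}
\Big(\frac{\psi}{r}\Big)_u=-\frac{\varphi}{r^2},\quad
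\varphi_u=aUr\psi,\quad
\Big(\frac{\varphi}{r}\Big)_v=\frac{\psi}{r^2},\quad
\psi_v=-bVr\varphi .
\label{lax}\end{equation}
Under changes of null coordinates, $\psi$ and $\varphi$ transform with
the weights $(-\frac12,0)$ and $(0,-\frac12)$. From (\ref{lax}) we obtain
\begin{equation}
\psi_{uu}+(T+aU)\psi=0,\qquad \varphi_{vv}+(\tilde T+bV)\varphi=0
\label{hill}\end{equation}
with $T=-r_{uu}/r$ and $\tilde T=-r_{vv}/r$. Differentiating
(\ref{gauss}) shows that $r_{uu}=r_{vv}=0$ on the edges. Hence $T$,
$\tilde T$, $\psi$ and $\varphi$ are smooth up to the edges.

Near an edge we choose coordinates in which it is $u-v=$ const, and
parametrize it by $\tau=v$. On the edge (\ref{gauss}) gives
$r_u=-r_v=\pm1$, with the upper sign on the left. It follows that
$\varphi=\pm\psi$, $\psi_u=\pm\varphi_v=\psi_\tau$ and
\begin{equation}
\psi_{\tau\tau}+(T+aU+bV)\psi=0 .
\label{edge}\end{equation}
A Euclidean version of this boundary equation appears in \cite{K}.

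The embedding is recovered by a formula of Sym-Bobenko type (compare
\cite{L,BG}). Let $(\Psi_L,\Phi_L)$ and $(\Psi_R,\Phi_R)$ be
$\mathbf{R}^2$-valued solutions of (\ref{lax}) for $(a,b)=(a_0,b_0)$ and
$(b_0,a_0)$ respectively. We normalize their Wronskians by
$\det(\Psi,\Psi_u)=1$, which means $\det(\Psi,\Phi)=-r$. The matrices
\begin{equation}
Z=\frac{a_0\Psi_L\Phi_R^T-b_0\Phi_L\Psi_R^T}{r},\qquad
n=\frac{a_0\Psi_L\Phi_R^T+b_0\Phi_L\Psi_R^T}{r}
\label{sym}\end{equation}
satisfy $\det Z=-1$, $\det n=1$ and
\begin{equation}
Z_u=-\frac{\kappa}{r^2}\Phi_L\Phi_R^T,\qquad
Z_v=\frac{\kappa}{r^2}\Psi_L\Psi_R^T .
\label{dz}\end{equation}
This gives the required metric, and one more differentiation gives
(\ref{gw}). By the fundamental theorem of surfaces, our worldsheet
agrees with (\ref{sym}) up to a map $Z\to AZB^T$ with
$\det A=\det B=\pm1$, and possibly a transposition. The time orientation
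selects the plus sign, by (\ref{time}) below, so $A$ and $B$ can be
absorbed in the choice of solutions. The transposition is the reflection
$\phi\to-\phi$, which preserves the boundary lines and exchanges the two
signs in (\ref{brane}). We may therefore assume (\ref{sym}).

On the edges $rZ=\pm\kappa\Psi_L\Psi_R^T$. The boundary condition says
that $\Psi_R$ is a positive multiple of $\Psi_L$ there, and the
Wronskians make this multiple one. Comparing the two equations
(\ref{edge}), we find
\begin{equation}
\Psi_L=\Psi_R,\qquad U=V\qquad\mbox{on both edges}.
\label{bc}\end{equation}
If $U$ and $V$ vanish identically, then $\Psi_L=\Psi_R$ everywhere and
(\ref{sym}) gives $\tr(ZJ)=2C$, which is the $AdS_2$ brane.

Next we check that every null ray crosses the string. By (\ref{lax}) the
one-form
\begin{equation}
e=\frac{|\Phi_L-\Phi_R|^2du-|\Psi_L-\Psi_R|^2dv}{r^2}
\end{equation}
is closed. Both differences are $O(r^2)$ by (\ref{lax}) and (\ref{bc}),
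so $e$ vanishes on the edges. It is nonnegative on spacelike slices
oriented from left to right. Its integral $\mathcal{E}$ across the
string is therefore conserved, and its integral along any segment of a
ray is at most $\mathcal{E}$ in absolute value. From (\ref{cyl}),
(\ref{sym}) and (\ref{dz}) we have
\begin{equation}
4\cosh^2\rho\;t_u=\kappa\frac{a_0|\Phi_R|^2-b_0|\Phi_L|^2}{r^2}
\le\kappa^2\frac{|\Phi_L-\Phi_R|^2}{r^2}-2\kappa(\tr Z)_u ,
\label{time}\end{equation}
and similarly for $t_v$. Using $4\cosh^2\rho\ge4+(\tr Z)^2$ and
integrating, we see that the time spent on any ray is at most
\begin{equation}
\tfrac14\kappa^2\mathcal{E}+\pi\kappa .
\label{cross}\end{equation}
By causality a complete crossing takes a time of at least $\pi$.

We can now parametrize the left edge so that a ray leaving at $\tau$
returns, after one reflection, at $\tau+2\pi$. This gives global null
coordinates in which the worldsheet is eventually the strip
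$0\le u-v\le2\pi$. By (\ref{bc}), $U$ and $V$ are one and the same
$2\pi$-periodic function.

Finally we define the winding number $\nu$ as the number of turns made
by $\pa_v(\sinh\rho\,e^{i\phi})$ between the two edges. If plane vectors
are regarded as complex numbers, this quantity is a positive multiple of
$\Psi_L\overline{\Psi_R}$. Hence $\nu$ is an integer. It is unchanged by
continuous deformations of the worldsheet and vanishes for the brane.

If $\nu=0$, corresponding components of $\Psi_L$ and $\Psi_R$ on a
right-moving ray have the same Cauchy data at both ends and the same
number of zeros. They solve (\ref{hill}) with the potentials $T+a_0U$
and $T+b_0U$. The Sturm comparison theorem then shows that
\begin{equation}
\nu=0\mbox{ and }U\not\equiv0\quad\Longrightarrow\quad
U\mbox{ takes both signs}.
\label{sign}\end{equation}

\section{Monodromy along the reflected rays}

In this section we assume $U\not\equiv0$. The ray that leaves the left
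edge at $\tau$ meets the edges successively at the points
$p_0(\tau),p_1(\tau),\dots$, and $p_{j+2}(\tau)=p_j(\tau+2\pi)$. We
parametrize its segment from $p_j$ to $p_{j+1}$ by $s\in[0,2\pi]$, using
$u$ or $v$. On this segment (\ref{hill}) has the form
\begin{equation}
\mathcal{L}\psi=\zeta U\psi,\qquad \mathcal{L}=-\pa_s^2+\frac{r_{ss}}{r}.
\label{seg}\end{equation}
Let $H_j(\zeta,\tau)$ be its transfer matrix. It has unit determinant
and is entire in $\zeta$, of order at most $1/2$. The matrix
$H_j(0,\tau)$ is lower triangular, because $r$ is a solution vanishing
at both ends.

The edge equation (\ref{edge}) now depends on $a$ and $b$ only through
\begin{equation}
w=a+b=a-1/a .
\end{equation}
Both $H_j(a)$ and $H_j(b)$ carry its solutions on one edge to its
solutions on the other. Its transfer matrix from $p_j$ to $p_{j+2}$ can
be computed along the rays in two ways, which gives
\begin{equation}
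-H_{j+1}(b)H_j(a)=-H_{j+1}(a)H_j(b).
\label{two}\end{equation}
Therefore the monodromy $M_j=H_j(b)^{-1}H_j(a)$ obeys
\begin{equation}
M_{j+1}H_j(\zeta)=H_j(\zeta)M_j\qquad(\zeta=a,b).
\label{int}\end{equation}
Along an edge $M_j$ is conjugated by the transfer matrix of
(\ref{edge}). Thus $\Delta=\tr M_j$ is independent of $j$ and $\tau$.
The exchange of $a$ and $b$ inverts $M_j$, so $\Delta$ is an entire
function of $w$, of order at most $1/2$. For the same reason
\begin{equation}
G(w)=\frac{(a-b)\,y}{\Delta-2},\qquad y=(M_j)_{12}
\end{equation}
is a meromorphic function of $w$ at each edge point.

We first extract a positivity property of $G$ from $r>0$. Let
$Q(f,h)=\int(f'h'+r''fh/r)\,ds$ be the bilinear form of $\mathcal{L}$.
If $f$ vanishes at both ends, then
\begin{equation}
Q(f,\bar f)=\int r^2|(f/r)'|^2ds\ge0 .
\label{pos}\end{equation}
The inequality is strict if $f\not\equiv0$ and $f'$ vanishes at one end.
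For solutions $\psi_a,\psi_b$ of (\ref{seg}) with $\zeta=a,b$ we put
\begin{equation}
\delta=\psi_a-\psi_b,\qquad \sigma=a\psi_a-b\psi_b,\qquad
\vartheta=\sigma-w\delta .
\end{equation}
They satisfy $\mathcal{L}\delta=U\sigma$ and
$\mathcal{L}\vartheta=U\delta$. For a second such triple, marked by
tildes, we integrate the identities
$\tilde\sigma\mathcal{L}\delta=\sigma\mathcal{L}\tilde\delta$ and
$\delta\mathcal{L}\tilde\vartheta=\tilde\delta\mathcal{L}\vartheta$ by
parts and subtract. The result is
\begin{equation}
(\tilde w-w)\,Q(\delta,\tilde\delta)=
\big[\delta'\tilde\sigma-\tilde\delta'\sigma
+\vartheta'\tilde\delta-\tilde\vartheta'\delta\big]_0^{2\pi}.
\label{green}\end{equation}
We will also use the fact that nonzero solutions of (\ref{seg}) with
distinct $\zeta$ are linearly independent, since $U\not\equiv0$.

Let $w$ be nonreal and different from $\pm2i$, so that $a\ne b$. If
$\Delta(w)=2$, an eigenvector of $M$ gives a nonzero $\delta$ whose
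Cauchy data vanish at both ends. Pairing it with its complex conjugate
in (\ref{green}) contradicts (\ref{pos}). Thus $\Delta(w)\ne2$.

We now give $\psi_a$ the initial data $x=(y,1-M_{11})$ and $\psi_b$ the
initial data $Mx$. Then $\delta=\delta'=0$ at $s=2\pi$, while
$\delta=0$, $\delta'=2-\Delta$ and $\sigma=(a-b)y$ at $s=0$. From
(\ref{green}) we obtain
\begin{equation}
\im G=\frac{Q(\delta,\bar\delta)}{|\Delta-2|^2}\,\im w .
\label{herg}\end{equation}
Hence $G$ is a Herglotz function: it maps the upper half plane into
itself, any singularity at $2i$ being removable. Its poles lie in the
conserved set $\mathcal{P}$ of real zeros of $\Delta-2$.

If $\Delta(w)=-2$, an eigenvector gives $\delta=\delta'=0$ at $s=0$. At
$s=2\pi$ it gives $\sigma=-\vartheta=w\delta/2$, and the same relation
for the first derivatives. Then (\ref{green}) reads
\begin{equation}
(\tilde w-w)\Big(Q(\delta,\tilde\delta)
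-\tfrac12(\delta\tilde\delta)'(2\pi)\Big)=0 .
\end{equation}
Two such values of $w$ in the upper half plane would give a
two-dimensional space on which $Q(f,\bar f)=\frac12(|f|^2)'(2\pi)$. This
space would contain a nonzero $f$ with $f(2\pi)=0$, contrary to
(\ref{pos}). We conclude that
\begin{equation}
\Delta^2-4\mbox{ has only finitely many nonreal zeros}.
\label{fin}\end{equation}

The boundary condition (\ref{bc}) says that $M=1$ at $a=a_0$. At this
value let $\psi_a,\psi_b$ have the same real initial data $x\ne0$. Their
final data also agree, so $\int U\psi_a\psi_b\,ds=0$. The usual formula
for the derivative of a transfer matrix then gives
\begin{equation}
-\det(x,\,a\pa_aM\,x)=\int U(a\psi_a^2+b\psi_b^2)\,ds
=Q(\delta,\delta)>0 .
\label{charge}\end{equation}
By (\ref{int}) this is a conserved positive quadratic form on the
solution space. We apply an isometry $Z\to AZA^T$, $A\in SL(2,R)$, which
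preserves the brane, so that the two components of $\Psi_L$ become
orthogonal for this form and give it the same value $E$.

On each edge we now use the variable $\theta=\arg\Psi_L$. It equals
$t/2$ up to a constant, and $d\theta/d\tau=|\Psi_L|^{-2}$. We also
replace $\psi$ by $\psi/|\Psi_L|$. The edge equation becomes
\begin{equation}
\psi''+(1+\ep D)\psi=0,\qquad \ep=w-2C,\qquad D\,d\theta^2=U\,d\tau^2 ,
\label{eul}\end{equation}
where from here on a prime means $\pa_\theta$. All matrices will be
written in the frame $(\psi,\psi')$. The change of frame is real, lower
triangular, unimodular and independent of $w$, so it preserves the
properties found above. In this frame (\ref{charge}) gives
\begin{equation}
M=1+\frac{E\ep}{\kappa}J+O(\ep^2),\quad
\Delta=2-\frac{E^2\ep^2}{\kappa^2}+O(\ep^3),\quad
G=-\frac{\kappa^2}{E\ep}+O(1).
\label{exp}\end{equation}

In particular $\Delta$ is not constant. This implies that
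\begin{equation}
\mbox{an eigenvalue $\Lambda$ of $M$ cannot be meromorphic on $a\ne0$}.
\label{irr}\end{equation}
Otherwise $\Lambda+\Lambda^{-1}=\Delta$ would make $\Lambda$ holomorphic
and free of zeros, of order at most $1/2$ at $0$ and $\infty$. It would
then be a monomial. Since $|\Lambda|=1$ on a real interval around $a_0$,
it would be constant.

The residue in (\ref{exp}) is the same at all edge points, and this
leads to bounds that are uniform in time. In what follows, constants in
$O(\cdot)$ and $\lesssim$ may depend on the worldsheet but not on $j$ or
$\tau$. We discard a finite initial part of the worldsheet and shift the
origin of $\tau$ accordingly.

Choose $\ep_0$ so that $|\Delta|<2$ for real $0<|\ep|\le\ep_0$. There
$y\ne0$, so the Herglotz function $-1/G$ is analytic across
$(-\ep_0,\ep_0)$. Its integral representation takes the form
\begin{equation}
-\frac1G=\frac{E\ep}{\kappa^2}e^{-2f},\qquad
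e^{-2f}=\int\frac{d\mu(x)}{1-x\ep},
\end{equation}
where $\mu$ is a probability measure on $|x|\le1/\ep_0$. Thus
$f=\ep f_1+\ep^2f_2+\cdots$ is uniformly bounded for complex
$|\ep|\le\ep_0/4$, and so are $f_1$ and $f_2$. In particular $G$ is
uniformly bounded at one nonreal point, and its own Herglotz
representation gives
\begin{equation}
|G(w)|\lesssim(1+|w|^2)\Big(1+\frac{1}{\mathrm{dist}(w,\mathcal{P})}\Big).
\label{gb}\end{equation}
By the maximum principle, the functions $y$ are uniformly bounded on
compact subsets of $a\ne0$. By (\ref{exp}), no limit of them vanishes
identically.

The conjugation of $M$ along the edge, together with $\det M=1$, yields
\begin{equation}
2yy''-y'^2+4(1+\ep D)y^2=4-\Delta^2 .
\label{gd}\end{equation}
In terms of $f$ this is $f''+f'^2+1+\ep D=R(\ep)e^{-4f}$, where $R$ is a
fixed function analytic at $\ep=0$. The first two orders in $\ep$ are
$f_1''+D=O(1)$ and $f_2''+f_1'^2=O(1)$. Integrating the second relation
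against a smooth cutoff, we arrive at
\begin{equation}
D=-f_1''+O(1),\qquad \int_\theta^{\theta+1}f_1'^2\,d\theta\lesssim1 .
\label{hm}\end{equation}

We will need large real values of $w$ that are not too close to
$\mathcal{P}$. Since $\sum_{\lambda\in\mathcal{P}}(1+|\lambda|)^{-1}$
converges, the Borel-Cantelli lemma gives a real $s_0$ such that
$\mathrm{dist}(w,\mathcal{P})\ge1/(2|w|)$ for all $w\in s_0+\mathbf{Z}$
with $|w|$ large. An entire function of exponential type zero that is
bounded on the integers is constant \cite[Ch.~10]{B}. Hence $\Delta$ is
unbounded on $s_0+\mathbf{Z}$, and there is a real sequence with
\begin{equation}
|w_k|\to\infty,\qquad |\Delta(w_k)|\ge3,\qquad |G(w_k)|\lesssim|w_k|^3 .
\label{good}\end{equation}
The system (\ref{lax}) is unchanged if the signs of $U,V,a,b$ are all
reversed. This reverses $w,\ep,D,G$ and preserves the Herglotz property
and the bounds above. We may thus assume that $w_k$ increases to
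$+\infty$. We take the roots $a_k\to+\infty$ and $b_k=-1/a_k\to0$.

\section{Rigidity of $AdS_2$ branes}

We now suppose that $U$ takes both signs and work towards a
contradiction. The idea is that an interval with $U<0$ acts as a barrier
which the zeros of certain solutions can never cross, whereas the
conserved function $\Delta$ forces them to drift.

We fix closed $\tau$-intervals $I_0\supset I_1\supset\dots\supset I_4$,
each in the interior of the preceding one, with $U<0$ on $I_0$. Through
$p_j$ they become intervals on an edge, for every $j$. By (\ref{cross})
their $\theta$-lengths are uniformly bounded above.

For a lower bound, consider a subinterval of $I_0$ with $\theta$-length
$\lambda\le1$. Let $\chi$ be the $3/4$ power of the distance to its
ends. An integration by parts in (\ref{hm}) gives
$\int\chi|D|\,d\theta\lesssim\lambda^{1/4}$, and so
\begin{equation}
\Big(\int\sqrt{|U|}\,d\tau\Big)^2
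=\Big(\int\sqrt{|D|}\,d\theta\Big)^2
\le\int\frac{d\theta}{\chi}\int\chi|D|\,d\theta\lesssim\lambda^{1/2}.
\label{len}\end{equation}
Thus every fixed $\tau$-subinterval of $I_0$ has a $\theta$-length
bounded below. We can therefore use cutoffs with uniformly bounded
derivatives between the $I_i$, and (\ref{hm}) gives
\begin{equation}
\int_{I_1}|D|\,d\theta\lesssim1 .
\label{mass}\end{equation}

Next we bound the matrices $M_j$ and $H_j$ on $I_1$. We have
\begin{equation}
y(\theta+h)=\det\big(M(\theta)x_h,\,x_h\big),
\label{quad}\end{equation}
where $x_h$ is the data at $\theta$ of the solution with data $(0,1)$ at
$\theta+h$. By (\ref{mass}), $x_h=(-h+O(h^2),1+O(h))$ for bounded $w$.
The values of $y$ for three small fixed values of $h$, together with
$\Delta$, therefore control all entries of $M$. So $M_j$ is uniformly
bounded for $\tau\in I_1$ and $a$ in a compact subset of $a\ne0$.

The relation $H_j(a)=H_j(-1/a)M_j$ then bounds $H_j$ on any disc by a
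constant times its maximum on the unit disc. Suppose these maxima are
unbounded along a sequence of $j$ and $\tau\in I_1$. Dividing by them
and passing to a subsequence, we obtain an entire matrix
$H_\infty\not\equiv0$ with $\det H_\infty=0$. By (\ref{int}) its kernel
is invariant under the limit of $M_j$, which has trace $\Delta$. The
eigenvalue on this kernel is meromorphic, contrary to (\ref{irr}).

Hence $H_j$ is uniformly bounded on compact sets of $\zeta$. Since
$H_j(0)$ is lower triangular and unimodular, for small $\zeta$ we have
\begin{equation}
|(H_j)_{11}|\gtrsim1,\qquad |(H_j)_{12}|\lesssim|\zeta|
\qquad(\tau\in I_1).
\label{hb}\end{equation}

We also need an $\ep_1>0$, independent of $j$, such that
\begin{equation}
\int_{I_1}\big(\eta'^2-\eta^2+\ep_1|D|\eta^2\big)\,d\theta>0
\label{dis}\end{equation}
for all nonzero real $\eta$ vanishing at the ends of $I_1$. Suppose
there is none. We take counterexamples with $\ep_1\to\infty$ and
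$\int\eta^2d\theta=1$, and translate their intervals to a common origin.
Along a subsequence the intervals converge and the measures $|D|d\theta$
converge weakly. The functions converge uniformly to some $\eta\ne0$
with $\int\eta'^2\le\int\eta^2$, which vanishes on the support of the
limit measure. By Wirtinger's inequality, the limit measure vanishes on
an open interval of length at least $\pi$.

On that interval the transfer matrices of (\ref{eul}) tend to rotations.
We pass to a limit of $M$ at one of its points, and define a symmetric
matrix $\mathbf{G}(w)$ by
$x^T\mathbf{G}x=(a-b)\det(Mx,x)/(\Delta-2)$. The limiting vectors $x_h$
in (\ref{quad}) sweep out a dense set of directions. Hence
$x^T\mathbf{G}x$ is a Herglotz function for every real $x$, and
$\mathbf{G}(w)/w$ tends to a real positive semidefinite matrix as
$w\to i\infty$. On the other hand $|\Delta|\to\infty$ in this limit, by
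the Hadamard product for $\Delta-2$ and (\ref{fin}). Therefore
\begin{equation}
\frac{\det\mathbf{G}}{w^2}
=\frac{w^2+4}{w^2}\cdot\frac{1-\Delta^2/4}{(\Delta-2)^2}
\longrightarrow-\frac14 .
\end{equation}
This contradiction proves (\ref{dis}).

Suppose a real solution of (\ref{eul}) with $\ep>0$ has no zero on
$I_i$, where $1\le i\le3$. Then $m=\psi'/\psi$ obeys
$m'=-m^2-1+\ep|D|$. Multiplying by the square of a cutoff, integrating
and using (\ref{mass}), we get
\begin{equation}
\int_{I_{i+1}}m^2d\theta\lesssim1+\ep,\qquad
\min_{I_{i+1}}|m|\lesssim\sqrt{1+\ep},\qquad
\max_{I_{i+1}}|m|\lesssim1+\ep .
\label{ric}\end{equation}
By (\ref{dis}) there is a positive solution $\psi_0$ on $I_1$ for
$\ep=\ep_1$. By (\ref{ric}) we can normalize it so that $\psi_0$ and
$1/\psi_0$ are uniformly bounded on $I_2$.

Now let $w=w_k$. Let $\psi_\pm$ be the real Floquet solutions of
(\ref{eul}), whose data are eigenvectors of $M$ with the eigenvalues
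$\Lambda^{\pm1}$. If their Wronskian has modulus one, then
$y=\pm(\Lambda-\Lambda^{-1})\psi_+\psi_-$, and (\ref{good}) gives
\begin{equation}
|\psi_+\psi_-|\lesssim w_k^3 .
\label{poly}\end{equation}
In the coordinate $x=\int d\theta/\psi_0^2$, the functions
$\eta_\pm=\psi_\pm/\psi_0$ obey $\eta_{xx}=W\eta$ with
$W=(\ep-\ep_1)|D|\psi_0^4$. This is positive for large $k$.

Suppose that $\psi_+$ vanishes at a point $x=0$ of $I_3$. We can choose
the direction of $x$ and the normalizations so that $\eta_{+,x}=1$,
$\eta_-=1$ and $\eta_{-,x}\ge0$ at this point. For $x>0$ we then have
$\eta_-\ge1$, and $\Pi=\eta_+\eta_{+,x}$ satisfies
\begin{equation}
x\le\Pi\le x\,\eta_{+,x}^2,\qquad
\Pi_x=\eta_{+,x}^2+W\eta_+^2\ge2\sqrt W\,\Pi .
\end{equation}
We divide the component of $I_2\setminus I_3$ on this side into three
fixed $\tau$-intervals. Their $x$-lengths are bounded above and below.
After the first of them $\Pi\gtrsim1$. Since
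$\sqrt W|dx|=\sqrt{(\ep-\ep_1)|U|}\,|d\tau|$, after the second both
$\Pi$ and $\eta_{+,x}$ are $\gtrsim e^{c\sqrt{w_k}}$ with a fixed $c>0$.
After the third the same is true of $\eta_+$, and this contradicts
(\ref{poly}). The argument applies equally to $\psi_-$. Thus, for all
large $k$ and all $j$,
\begin{equation}
\mbox{the Floquet solutions at $w_k$ have no zero on $I_3$}.
\label{noz}\end{equation}
Because $y=(\Lambda-\Lambda^{-1})/(m_+-m_-)$, it also follows from
(\ref{ric}) that
\begin{equation}
|y(a_k)|\gtrsim1/w_k\qquad\mbox{on }I_4 .
\label{low}\end{equation}

We fix a large $k$ and one of the two eigenvalues. Let $e_j(\tau)$ be
the data of the corresponding Floquet solution at $p_j(\tau)$. Let $N_j$
be the number of its zeros between $I_3$ and $I_3+2\pi$. By (\ref{ric})
there is a point $\tau_j\in I_4$ at which $|m|\lesssim\sqrt{w_k}$.
Consider the family of paths in $\mathbf{R}^2\setminus\{0\}$
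\begin{equation}
\tau\mapsto H_j(\zeta,\tau)\,e_j(\tau),\qquad
\tau_j\le\tau\le\tau_{j+2}+2\pi,\qquad b_k\le\zeta\le0 .
\end{equation}
By (\ref{hb}) and $|b_k|\sqrt{w_k}\to0$, the first component never
vanishes at the endpoints. So the signed number of crossings of the axis
$\psi=0$ does not depend on $\zeta$. The data of a solution of
(\ref{eul}) always cross this axis in the same direction. At $\zeta=0$
the matrix is lower triangular, and there are $N_j$ crossings. At
$\zeta=b_k$ the path is a multiple of $e_{j+1}$ by (\ref{int}), and
there are $N_{j+1}$ crossings by (\ref{noz}). Hence
\begin{equation}
N_{j+1}=N_j .
\label{lock}\end{equation}
Each Floquet solution at $w_k$ therefore has the same number of zeros in
every period.

It remains to show that (\ref{lock}) cannot hold for infinitely many
$k$. Let $\mathcal{R}$ be the Riemann surface of
$\Lambda^2-\Delta\Lambda+1=0$ over $a\ne0$. It is connected by
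(\ref{irr}). For $P=(a,\Lambda)$ we write $P^*=(a,\Lambda^{-1})$.

We fix $\tau_*\in I_4$ and denote by $y_n$ the value of $y$ at
$p_{2n}(\tau_*)$. The vector $e(P)=(1,(\Lambda-M_{11})/y_0)$ is an
eigenvector of $M=M_0(\tau_*)$. Let $X_n(P)$ be the value at
$p_{2n}(\tau_*)$ of the edge solution with initial data $e(P)$. From
(\ref{two}) and (\ref{int}) we have
\begin{equation}
X_n(P)=(-\Lambda)^n\big[H_{2n-1}(b)\cdots H_0(b)\,e(P)\big]_1,\qquad
X_n(P)X_n(P^*)=\frac{y_n}{y_0}.
\label{xn}\end{equation}

Along a subsequence $y_n\to y_\infty\not\equiv0$. Away from the discrete
set of zeros of $y_0y_\infty$, the functions
$n^{-1}\log|X_n\Lambda^{-n}|$ are harmonic for large $n$. They are
locally bounded above by the first relation in (\ref{xn}), and hence
below by the second. A further subsequence converges locally uniformly
to a harmonic function
\begin{equation}
\gamma(P)=\lim\frac1n\log|X_n(P)\Lambda^{-n}|,\qquad
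|\gamma|\le2\log\sup_j\|H_j(b,\tau_*)\| .
\end{equation}
This bound removes the exceptional points. So $\gamma$ is harmonic on
all of $\mathcal{R}$, and it is bounded as $b\to0$. It satisfies
\begin{equation}
\gamma(P^*)=-\gamma(P),\qquad \gamma(\bar P)=\gamma(P).
\label{odd}\end{equation}
The sum $\gamma+\log|\Lambda|$ is invariant under
$(a,\Lambda)\to(b,\Lambda^{-1})$, since this changes neither $w$ nor the
eigenvector. As $\log|\Lambda|$ changes sign and is not identically
zero, we have $\gamma\not\equiv0$.

By (\ref{fin}) we can choose a small closed disc about $b=0$ which
contains no nonreal branch point and has no branch point on its rim. We
select one sheet over its upper half. Let us call the real intervals
with $|\Delta|<2$ bands. By (\ref{odd}), $\gamma$ vanishes on the bands,
and its normal derivative $\pa_\perp\gamma$ vanishes at real points with
$|\Delta|>2$.

The bands accumulate at $b=0$ from the left. Otherwise $M$ would have
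real eigenvalues for all large positive $a$, and the rotation number of
its continuous lift would be constant. But $H_0(b)$ converges as
$a\to+\infty$, while the rotation produced by $H_0(a)$ is unbounded
because $U$ is positive somewhere. Hence infinitely many of the
intervals $(b_k,b_{k+1})$ contain a band.

Consider the flux $F_k=\int_{b_k}^{b_{k+1}}\pa_\perp\gamma\,db$. Up to
sign it is the increment of the harmonic conjugate of $\gamma$ along an
arc from $b_k$ to $b_{k+1}$ in the upper half disc. By (\ref{low}) the
endpoints are not exceptional points, and we choose the arc to avoid
such points. Then $\pm F_k$ is the limit of the increment of
$n^{-1}\arg(X_n\Lambda^{-n})$. Since
$m_+-m_-=(\Lambda-\Lambda^{-1})/y$, on the open arc we have
\begin{equation}
X_n^2=\frac{y_n}{y_0}\exp\Big[(\Lambda-\Lambda^{-1})
\int_{p_0(\tau_*)}^{p_{2n}(\tau_*)}\frac{d\theta}{y}\Big].
\end{equation}

The prefactor is a ratio of two Herglotz functions, so its argument
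changes by at most $2\pi$. At each endpoint the zeros of $y$ in $\theta$
are simple, with $|y'|=|\Lambda-\Lambda^{-1}|$ by (\ref{gd}). Each of
them contributes $\pm\pi$ to the limiting imaginary part of the
exponent, and the sign is the same for all of them because $\im G>0$. By
(\ref{lock}) their number is $n$ times a fixed integer. Finally
$\Lambda$ is real at both endpoints. It follows that
\begin{equation}
F_k\in\frac{\pi}{2}\mathbf{Z}.
\label{quant}\end{equation}

The function $|\gamma|$ is single valued, subharmonic and bounded on the
punctured disc, so it extends subharmonically to $b=0$. Its Laplacian is
then a finite measure near $b=0$, with linear density
$2|\pa_\perp\gamma|$ on the bands. Hence $\sum|F_k|<\infty$, and
(\ref{quant}) forces $F_k=0$ for large $k$. Since $\gamma\not\equiv0$,
the derivative $\pa_\perp\gamma$ cannot vanish throughout a band. Thus
infinitely many intervals $(b_k,b_{k+1})$ contain band points $c_k^+$
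and $c_k^-$ at which $\pa_\perp\gamma$ is positive and negative
respectively.

We extend $\gamma$ evenly to the lower half disc. The extension is
bounded and continuous on the punctured disc, and harmonic wherever it
is nonzero. By the maximum principle, every component of
$\{\gamma\ne0\}$ reaches the rim. On the upper semicircle $\gamma$ is
real analytic and not identically zero, so there are only finitely many
components.

We can therefore find $k_1<k_2<k_3<k_4$ such that one positive component
lies just above all four points $c_{k_i}^+$, and one negative component
lies just above all four points $c_{k_i}^-$. We join $c_{k_1}^+$ to
$c_{k_3}^+$ in the first and $c_{k_2}^-$ to $c_{k_4}^-$ in the second.
By reflection both paths can be taken in the closed upper half disc.
Their endpoints interlace on its boundary, so the paths must meet. This
is impossible, because $\gamma$ has opposite signs on them.

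The assumption that $U$ takes both signs has thus led to a
contradiction. Together with (\ref{sign}) this proves our main result.
\begin{quote}
\emph{For every $q$ and every $\omega_0$, the function $U$ of a future
regular D-string does not change sign. If the winding number is zero,
the worldsheet is one of the two $AdS_2$ branes
$\tr(\omega_0g)=\pm2qT_F/T_D$.}
\end{quote}

The condition on the winding number cannot be dropped for all $C$. Let
$U=V$ be a positive constant and let $r=r(u-v)$ solve
$r_u^2=1-U^2r^4$, with $U$ chosen so that the zeros of $r$ are $2\pi$
apart. This satisfies (\ref{gauss}), with $T=0$ on the edges. The matrix
$M$ is independent of $\tau$, so for $w>0$ it lies in the circle group
generated by (\ref{edge}). Its angle is unbounded as $a\to\infty$. Hence
$M=1$ for infinitely many $a$, and each of these values, taken as $a_0$,
gives a stationary regular worldsheet other than the brane.

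\section{Cusp formation}

We now identify how regularity is lost. Take a regular piece of
worldsheet that contains a thin strip of complete right-moving rays
around $v=0$. Its data determine the periodic function $U$. On the
triangle $0\le v\le u\le2\pi$, the Gauss equation and the condition on
the left edge are equivalent to
\begin{gather}
T_v=-U(v)\big[U'(u)r^2+4U(u)rr_u\big], \label{ode}\\
r_{uu}+Tr=0,\qquad r|_{u=v}=0,\qquad r_u|_{u=v}=1, \nonumber
\end{gather}
where $U'=dU/du$. Indeed (\ref{ode}) says that
$rr_{uv}-r_ur_v-UVr^4$ is independent of $u$, and this quantity equals
one at $u=v$.

This is an ordinary differential equation in $v$ for $T(\cdot,v)$ in any
of the spaces $C^l$, so it has a unique local smooth solution. As long
as $r$ is bounded, we have $|r_u|\lesssim1+\sup_u|T|$. Gronwall's
inequality then bounds $T$, and successively its derivatives, so the
solution extends over the whole triangle.

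The function $r$ stays positive inside the strip. At a zero we would
have $r_ur_v=-1$, so the zero would lie on a smooth timelike curve of
zeros. Followed to the past, this curve could end neither on the
interior of the initial ray nor on the left edge, where the zeros of $r$
are simple.

Starting from the neighbouring rays gives overlapping triangles, on
which the solutions agree by uniqueness. Their final sides form a strip
of complete left-moving rays, and we repeat the construction with $u$
and $v$ exchanged. The condition $M(a_0)=1$ is conserved, so (\ref{sym})
gives a regular worldsheet with the same boundary lines. Each crossing
takes a time between $\pi$ and (\ref{cross}).

There are thus only two possibilities. Either the worldsheet is future
regular, or $r$ becomes unbounded at bounded $u$, $v$ and $t$. In the
second case the induced metric $-\kappa^2du\,dv/r^2$ degenerates. This
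is the usual signal of a cusp in conformal gauge \cite{V}, and it is
what we mean by a cusp.

Arbitrarily small excitations do exist. We take
$r=2\sin\frac{u-v}{2}$ for $v$ near zero, and any periodic $U$ that
vanishes near the origin. Then (\ref{gauss}) holds on this strip, and
the only remaining condition is $H_0(a_0)=H_0(b_0)$. Its linearization
at $U=0$ consists of the three independent equations
\begin{equation}
\int_0^{2\pi}U\,du=\int_0^{2\pi}U\cos u\,du
=\int_0^{2\pi}U\sin u\,du=0 .
\label{mom}\end{equation}
Let $U_1\in C_c^\infty(0,2\pi)$ be any nonzero solution of (\ref{mom}).
The implicit function theorem gives exact data
$U=\lambda U_1+O(\lambda^2)$, with the correction in a fixed
three-dimensional subspace of $C_c^\infty(0,2\pi)$. For small $\lambda$
these data have $\nu=0$. By continuous dependence in (\ref{ode}), the
worldsheets converge smoothly to the brane on every bounded time
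interval as $\lambda\to0$. Nevertheless, by section 4 none of them with
small $\lambda\ne0$ is future regular. We have obtained the following
conclusion.
\begin{quote}
\emph{Every regular D-string with $\nu=0$ and $U\not\equiv0$, given on a
strip of complete null rays, forms a cusp in finite global time. Such
data exist arbitrarily close to each brane (\ref{brane}) in the
$C^\infty$ topology.}
\end{quote}

\section{Conclusions}

We have shown that the family of $AdS_2$ branes in Refs.~\cite{BP,R}
exhausts the future regular solutions of the DBI equation that have the
same boundary curves and winding number zero. Every excitation in this
sector forms a cusp, whatever its energy. In particular no normal mode
of the brane can be continued to a regular time-periodic solution. The
instability is a loss of regularity, during which the positive quantity
$\mathcal{E}$ is conserved. For $q=0$ the equation is that of the
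Nambu-Goto string. The threshold found in \cite{IM} for the hanging
string is therefore absent for a string between antipodal points of
global $AdS_3$.

Our argument proceeds by contradiction and gives neither the time at
which the cusp forms nor its local shape. It would be useful to find how
this time depends on the amplitude and on $q$. The proof also relies on
there being a single transverse direction, so that $U$ has a sign. It
leaves open the fate of excitations that move in the $S^3$ of
$AdS_3\times S^3$ or in an anti de Sitter space of higher dimension.

\end{document}
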